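# A short proof that the locally analytic Jacquet–Langlands representation is irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao proved that for generic $\rho$ the locally analytic representation $\mathrm{JL}(\rho)^{\rm an}/\mathrm{JL}(\rho)^{1\text{-alg}}$ of the quaternion units over $\mathbb Q_p$ is topologically irreducible. We give a short proof. It rests on one limit of valuations and on the fact that the abelianization of the norm-one pro-$p$ subgroup is killed by $p$.

## 1. Introduction

Let $p\ge5$. Let $E/\mathbb Q_p$ be a sufficiently large finite extension, with ring of integers $\mathcal O$, uniformizer $\varpi$ and residue field $k\supset\mathbb F_{p^2}$. Normalize $\operatorname{val}(\varpi)=1$. Let $D=\mathbb Q_{p^2}\oplus\mathbb Q_{p^2}\varpi_D$ be the quaternion division algebra over $\mathbb Q_p$, where $\varpi_D^2=p$ and $\varpi_D$ conjugates $\mathbb Q_{p^2}$ by Frobenius.

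Let $\rho:\mathrm{Gal}_{\mathbb Q_p}\to\mathrm{GL}_2(E)$ be continuous and absolutely irreducible. As in [X, Hypothesis 4.5], call $\rho$ *generic* if it has a stable lattice whose reduction $\bar\rho$ is of one of the following types.

- **(I)** On inertia, $\bar\rho$ is a twist of $\omega_2^{r+1}\oplus\omega_2^{p(r+1)}$ with $2\le r\le p-3$.
- **(II)** On inertia, $\bar\rho$ is a twist of $\left(\begin{smallmatrix}\omega^{r+1}&*\\0&1\end{smallmatrix}\right)$ with $1\le r\le p-3$, and $\bar\rho^{\rm ss}=\chi_1\oplus\chi_2$ with $\chi_1\chi_2^{-1}\ne1,\omega^{\pm1}$.

Here $\omega$ and $\omega_2$ are the fundamental characters of levels one and two. Let $\Pi(\rho)$ be the Banach representation of $\mathrm{GL}_2(\mathbb Q_p)$ attached to $\rho$, and let $\check{\mathcal S}^1$ be Scholze's functor. Put
$$\mathrm{JL}(\rho)=\operatorname{Hom}_{\mathrm{Gal}_{\mathbb Q_p}}\bigl(\rho(-1),\check{\mathcal S}^1(\Pi(\rho))\bigr),\qquad \mathcal T=\mathrm{JL}(\rho)/\mathrm{JL}(\rho)^{1\text{-alg}},$$
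where "1-alg" denotes the vectors that are locally algebraic for the norm-one subgroup of $D^\times$.

**Theorem A** (Xiao [X, Corollary 4.8]). *If $\rho$ is generic, then $\mathcal T^{\rm an}$ is a topologically irreducible representation of $D^\times$.*

### Previous work

Dospinescu, Paškūnas and Schraen [DPS] proved that the Banach representation $\mathrm{JL}(\rho)$ has finite length when the Hodge–Tate–Sen weights of $\rho$ do not differ by a nonzero integer. Hu and Wang [HW2] proved that the Banach representation $\mathcal T$ is irreducible for generic $\rho$ of global origin. Liu and Wang [LW] proved finite length without the global hypothesis. Ding [Di] proved that the locally analytic vectors have finite length.

To my knowledge, the only previous proof of Theorem A is Xiao's. It constructs characteristic cycles over Banach distribution algebras and purifies modules by means of Gabber filtrations. It then uses the Hu–Wang classification of pure graded modules of multiplicity two, and constructs truncation maps that produce finite mod $p$ representations. These contradict a non-existence theorem of Hu and Wang [HW2, Theorem 2.33].

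### What is new

We prove Theorem A without any of these steps. We also do not use Auslander regularity or the infinitesimal character. The proof goes through the following criterion.

Let $G$ be the group of norm-one elements of $1+\varpi_D\mathcal O_D$, so that $1+\varpi_D\mathcal O_D=G\times(1+p\mathbb Z_p)$. Let $H=\mu_{p^2-1}\subset\mathbb Q_{p^2}^\times$. We identify the characters of $H$ with values in $\mathcal O^\times$ and in $k^\times$. The character $\alpha(h)=h^{p-1}$ has order $p+1$.

Let $\mathfrak m$ be the maximal ideal of $k[[G]]$. By [HW1, §2], the ring $S=\operatorname{gr}_{\mathfrak m}k[[G]]$ is the enveloping algebra of the Heisenberg Lie algebra:
$$S=k\langle y,z\rangle/\bigl([y,[y,z]],\,[z,[y,z]]\bigr),\qquad \deg y=\deg z=1 .$$
The group $H$ acts on $y$ and $z$ by $\alpha$ and $\alpha^{-1}$, and $\varpi_D$ exchanges $y$ and $z$. Let $J$ be the two-sided ideal $(yz,zy)$.

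**Theorem B.** *Let $\Pi$ be an admissible unitary Banach representation of $D^\times$ with a central character. Let $\Theta\subset\Pi$ be a stable open bounded lattice, and put $N=\operatorname{gr}_{\mathfrak m}\bigl((\Theta/\varpi\Theta)^\vee\bigr)$. Assume that $\dim_kN_j=4$ for all large $j$, and that one of the following holds.*

- *(a) $JN=0$, and no nonzero element of $N$ is killed by both $y$ and $z$.*
- *(b) A power of $J$ kills $N$, and $\Pi$ has no nonzero finite-dimensional continuous quotient representation.*

*Then every proper closed subrepresentation of $\Pi^{\rm an}$ is a union of finite-dimensional subrepresentations.*

Theorem A needs only case (a), and is proved in §§2–6. Case (b), proved in §7, recovers Xiao's general irreducibility criterion.

The idea is as follows. Let $Y,Z$ be lifts of $y,z$ to $\mathcal O[[G]]$. On a submodule of the dual of $\Pi^{\rm an}$, replace the usual valuation $v$ by $\nu(x)=\lim_j\,(v(Y^jx)-j)$. The part $yN$ of $N$ consists of two copies of $k[y]$. If the submodule saw only one of them, the characters of $H$ would force $Z$ to raise $\nu$ by at least $p$. Then $G$ would act commutatively up to order $p+1$, so $Y^p$ would raise $\nu$ by at least $p+1$. But $Y^p$ raises $\nu$ by exactly $p$.

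Apart from the structure of $S$, the proof of Theorem B uses only foundational facts from [La] and [ST]. To apply it to $\mathrm{JL}(\rho)$ we quote the mod $p$ and Banach results listed in §6. All of these are also inputs to [X].

## 2. The Iwasawa algebra

Put $\Lambda=\mathcal O[[G]]$ and let $I$ be its augmentation ideal. Since $|H|$ is prime to $p$, we can lift $y,z$ to $H$-eigenvectors $Y,Z\in I$, with characters $\alpha,\alpha^{-1}$.

Put $G_i=G\cap(1+\varpi_D^i\mathcal O_D)$. The map $1+a\varpi_D^i\mapsto\bar a$ identifies $G_i/G_{i+1}$ with $\mathbb F_{p^2}$ for odd $i$, and with the trace-zero elements of $\mathbb F_{p^2}$ for even $i$. The commutator map $G_1/G_2\times G_i/G_{i+1}\to G_{i+1}/G_{i+2}$ sends $(a,b)$ to $ab^p-a^pb$ for odd $i$, and to $-2ab$ for even $i$. It is surjective in both cases. Hence $\overline{[G,G]}=G_2$, and $G^{\rm ab}\cong\mathbb F_{p^2}$ is killed by $p$.

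**Lemma 1.** *Every two-sided ideal $\mathfrak a\subset\Lambda$ containing $\varpi$, $I^{p+1}$ and $YZ-ZY$ contains $Y^p$.*

*Proof.* The ring $\Lambda/\mathfrak a$ is a finite $k$-algebra generated by $Y$ and $Z$, so it is commutative. The image of $G$ in it is therefore a quotient of $G^{\rm ab}$. Thus $(g-1)^p=g^p-1=0$ in $\Lambda/\mathfrak a$ for all $g\in G$. The image of $Y$ is a $k$-linear combination of elements $g-1$, so its $p$-th power is zero. ∎

We next recall the valuations that define the distribution algebra $\mathscr D=D(G,E)$. As $p\ge5$, the function equal to $i/2$ on $G_i\setminus G_{i+1}$ is a $p$-valuation in the sense of [La]. An ordered basis consists of lifts $g_1,g_2$ of a basis of $G_1/G_2$, together with their commutator $g_3$. Put $b_i=g_i-1$. For an integer $n\ge4$, set
$$v_n\Bigl(\sum_{\mathbf j} c_{\mathbf j}\,b_1^{j_1}b_2^{j_2}b_3^{j_3}\Bigr)=\min_{\mathbf j}\bigl(n\operatorname{val}(c_{\mathbf j})+j_1+j_2+2j_3\bigr).$$
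With $e=\operatorname{val}(p)$, the norm $p^{-v_n/(ne)}$ is the norm $\|\cdot\|_r$ of [ST, §4] for $r=p^{-2/(ne)}$. These norms increase with $n$, and $\mathscr D$ is the Fréchet completion of $\Lambda[1/p]$ with respect to them. By [ST, Proposition 4.2], $v_n(ab)\ge v_n(a)+v_n(b)$.

Since $b_1,b_2\in I$, $b_3\in I^2$, and ideals of $\Lambda$ are closed, we have
$$F^s\Lambda:=\{a\in\Lambda:v_n(a)\ge s\}=\sum_{i,j\ge0,\ ni+j\ge s}\varpi^iI^j .$$
In particular, conjugation by $D^\times$ preserves $v_n$.

We write $\operatorname{gr}_n$ for associated graded objects with respect to $v_n$, and $\sigma(x)$ for the symbol of an element of finite valuation. The element $\epsilon=\sigma(\varpi)$ is a central non-zero-divisor of degree $n$ in $\operatorname{gr}_n\Lambda$, and the quotient by it is $S$. The defining relations of $S$ have degree $3<n$, so they hold in $\operatorname{gr}_n\Lambda$. Therefore
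$$\operatorname{gr}_n\Lambda=S[\epsilon].$$

## 3. The dual of $\Pi^{\rm an}$

Let $\Pi,\Theta,N$ be as in the first two sentences of Theorem B. Because $\Pi$ has a central character, it is admissible for $G$, and its locally analytic vectors for $G$ and for $D^\times$ agree. The $\Lambda$-module $M=\operatorname{Hom}_{\mathcal O}(\Theta,\mathcal O)$ is finitely generated and $\varpi$-torsion-free, and $N=\operatorname{gr}_{\mathfrak m}(M/\varpi M)$.

By [ST, Theorem 7.1], passing to locally analytic vectors is exact, $\Pi^{\rm an}$ is dense in $\Pi$, and
$$\mathcal M:=(\Pi^{\rm an})'_b=\mathscr D\otimes_\Lambda M .$$
Write $M=P/K$ with $P=\Lambda^t$. Then $\mathcal M=\mathscr D^t/\mathscr DK$ as Fréchet spaces. Give $\mathscr D^t$ the minimum of $v_n$ over the coordinates, and let $v_n:\mathcal M\to\mathbb Z\cup\{\infty\}$ be the quotient valuation. The corresponding seminorms increase with $n$ and define the topology of $\mathcal M$.

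The next lemma is essentially Sorgdrager's comparison [So, Propositions 2.1 and 5.1], which is also used in [X]. We include a proof.

**Lemma 2.** *For all large $n$, the valuation $v_n$ on $\mathcal M$ is $D^\times$-invariant, and there is a $D^\times$-equivariant isomorphism of graded $S[\epsilon^{\pm1}]$-modules*
$$\operatorname{gr}_n\mathcal M\cong N[\epsilon^{\pm1}].$$

*Proof.* Let $\bar K$ be the image of $K$ in $\bar P=P/\varpi P$, filtered by the $\bar K\cap\mathfrak m^s\bar P$. Then $N=S^t/\operatorname{gr}\bar K$. Choose finitely many $u_j\in K$ whose reductions $\bar u_j$ have symbols generating $\operatorname{gr}\bar K$, and let $d_j$ be the degrees of these symbols. Successive approximation gives
$$\bar K\cap\mathfrak m^s\bar P=\sum_j\mathfrak m^{s-d_j}\bar u_j,\tag{1}$$
where $\mathfrak m^i=k[[G]]$ for $i\le0$. Take $n$ larger than every $d_j$. Then $v_n(u_j)=d_j$, and $u_j$ has the same symbol in $S^t\subset S[\epsilon]^t$ as $\bar u_j$.

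Put $K^s=\{x\in K:v_n(x)\ge s\}$ and $A^s=\sum_jF^{s-d_j}\Lambda\cdot u_j\subset K^s$. By (1) and the torsion-freeness of $M$,
$$K^s=A^s+(K^s\cap\varpi P)=A^s+\varpi K^{s-n}.$$
Since $\varpi A^{s-n}\subset A^s$, iteration gives $K^s=A^s+\varpi^iK^{s-in}$ for all $i\ge0$. For large $i$ this yields $K^s=A^s+K^{s+1}$. So the $\sigma(u_j)$ generate $\operatorname{gr}_nK$, and the graded module of $M$ for the filtration $F^s\Lambda\cdot M$ is $N[\epsilon]$. This filtration is $D^\times$-stable. The identification is equivariant, because it is the identity in degree zero and $N_0$ generates $N[\epsilon]$.

As $\epsilon$ is injective on $N[\epsilon]$, multiplication by $\varpi$ raises the filtration degree on $M$ by exactly $n$. The filtration degree therefore extends to $M[1/p]$, where it equals the quotient valuation from $P[1/p]$ and has graded module $N[\epsilon^{\pm1}]$. Since $K[1/p]$ is dense in $\mathscr DK$, this valuation is the restriction of $v_n$ from $\mathcal M$. Finally, $M[1/p]$ is dense in $\mathcal M$, so the invariance and the graded module carry over to $\mathcal M$. ∎

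## 4. The key lemma

Say that a graded representation $X$ of $H$ has *type* $\theta$ if $H$ acts on $X_s$ by the character $\theta\alpha^s$ for every $s$.

**Lemma 3.** *Let $n\ge p+1$ be as in Lemma 2. Let $L\subset\mathcal M$ be an $E$-subspace stable under $\Lambda$ and $H$, and put $X=\operatorname{gr}_nL$. Suppose that $y^mX$ has type $\theta$ for some $m\ge1$ and some character $\theta$. Then every element of $X$ is killed by a power of $y$.*

*Proof.* Write $v=v_n$. For $x\in L$, the sequence $\nu_j(x)=v(Y^jx)-j$ is nondecreasing. Put
$$\nu(x)=\lim_{j\to\infty}\nu_j(x)\in\mathbb Z\cup\{\infty\}.$$
Then $\nu(x+x')\ge\min(\nu(x),\nu(x'))$ and $\nu(Yx)=\nu(x)+1$. Also $\nu(hx)=\nu(x)$ for $h\in H$, since $Y$ is an eigenvector. If no power of $y$ kills $\sigma(x)$, then $\nu(x)=v(x)<\infty$. So it suffices to show that $\nu$ is identically $\infty$ on $L$.

*Step 1: $\nu(ax)\ge v(a)+\nu(x)$ for $a\in\Lambda$ and $x\in L$.*

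Let $\delta(a)=Ya-aY$. The sequence $c_i=v(\delta^ia)-i$ is nondecreasing. If it were finite and constant for $i\ge i_0$, then no power of $\operatorname{ad}y$ would kill $\sigma(\delta^{i_0}a)$. But the derivation $\operatorname{ad}y$ of $S[\epsilon]$ is nilpotent on the generators, hence locally nilpotent. So $c_i\to\infty$.

The identity $Y^{2j}a=\sum_{i=0}^{2j}\binom{2j}{i}\delta^i(a)\,Y^{2j-i}$ gives
$$\nu_{2j}(ax)\ \ge\ \min_{0\le i\le2j}\bigl(c_i+\nu_{2j-i}(x)\bigr)\ \ge\ \min\bigl(c_0+\nu_j(x),\ c_j+\nu_0(x)\bigr).$$
Letting $j\to\infty$ proves the claim.

*Step 2: $\nu(Zx)\ge\nu(x)+p$ for $x\in L$.*

Let $u\in L$ be an $H$-eigenvector of character $\chi$ with $\nu(u)<\infty$. For large $j$, the symbol $\sigma(Y^{j+m}u)=y^m\sigma(Y^ju)$ is a nonzero element of $y^mX$. It has degree $\nu(u)+j+m$ and character $\chi\alpha^{j+m}$. Since $y^mX$ has type $\theta$,
$$\chi=\theta\alpha^{\nu(u)}.\tag{2}$$

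Now let $x$ be an eigenvector. We may assume $\nu(Zx)<\infty$, and then $\nu(x)<\nu(Zx)$ by Step 1. Applying (2) to $x$ and to $Zx$ gives $\alpha^{\nu(Zx)-\nu(x)}=\alpha^{-1}$. Thus $\nu(Zx)-\nu(x)$ is positive and congruent to $-1$ modulo $p+1$, so it is at least $p$.

A general $x$ is the sum of its eigencomponents $x_\chi=|H|^{-1}\sum_h\chi(h)^{-1}hx$. These satisfy $\nu(x_\chi)\ge\nu(x)$, so the claim holds for $x$ too.

*Step 3: conclusion.*

Let $\mathfrak a$ be the set of $a\in\Lambda$ such that $\nu(ax)\ge\nu(x)+p+1$ for all $x\in L$. By Step 1 it is a two-sided ideal containing $\varpi$ and $I^{p+1}$. By Step 2 it contains $YZ$ and $ZY$. By Lemma 1 it contains $Y^p$. Hence
$$\nu(x)+p=\nu(Y^px)\ge\nu(x)+p+1$$
for all $x\in L$, which forces $\nu(x)=\infty$. ∎

The passage from $v$ to $\nu$ is an elementary form of microlocalization at $y$, a tool used for mod $p$ representations of $\mathrm{GL}_2$ in [BHHMS]. Lemma 3 is an analogue of the Hu–Wang theorem that $\mathcal O_D^\times$ has no mod $p$ representation of multiplicity one [HW2]. Their proof uses explicit computations in induced representations.

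## 5. Proof of Theorem B(a)

For $m\ge1$, consider the condition

$(*_m)$ *$y^mN$ is free of rank two over $k[y]$, and $N/(y^mN+z^mN)$ is finite-dimensional.*

Only $m=1$ is needed for Theorem A.

**Proposition 4.** *Assume $(*_m)$. Let $W\subset\Pi^{\rm an}$ be a closed subrepresentation, with annihilator $L\subset\mathcal M$. Suppose that, for infinitely many multiples $n$ of $p+1$, the module $\operatorname{gr}_nL$ is not killed by both $y^m$ and $z^m$. Then $W$ is a union of finite-dimensional subrepresentations.*

*Proof.* The subspace $L$ is closed and $D^\times$-stable, hence also $\Lambda$-stable. Let $w\in W$. Choose $n$ as in the hypothesis, so large that Lemma 2 holds and that evaluation at $w$ is continuous on $\mathcal M$ for $v_n$. Put
$$X=\operatorname{gr}_nL\subset N[\epsilon^{\pm1}],\qquad R=k[y,\epsilon^{\pm1}].$$
The element $\varpi_D$ exchanges $y^mX$ and $z^mX$, so both are nonzero.

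Choose a $k[y]$-basis $e_1,e_2$ of $y^mN$ consisting of homogeneous $H$-eigenvectors. Then $y^mX$ is a graded $H$-stable $R$-submodule of $Re_1\oplus Re_2$. The group $H$ acts on $y$ by $\alpha$ and on $\epsilon$ by $1=\alpha^n$. Hence each $Re_i$ has a type $\theta_i$.

Since $y$ is injective on the nonzero module $y^mX$, Lemma 3 shows that $y^mX$ does not have a type. Therefore $\theta_1\ne\theta_2$, and $y^mX$ is contained in neither $Re_1$ nor $Re_2$. Decomposing each graded piece under $H$ gives
$$y^mX=(y^mX\cap Re_1)\oplus(y^mX\cap Re_2),$$
and both summands are nonzero.

So $y^mX$ contains $f_1e_1$ and $f_2e_2$ for some nonzero homogeneous $f_1,f_2\in R$. By homogeneity, the leading coefficient of $f_i$ as a polynomial in $y$ is a unit of $k[\epsilon^{\pm1}]$. Thus $y^mN[\epsilon^{\pm1}]/y^mX$ is finitely generated over $k[\epsilon^{\pm1}]$. Applying $\varpi_D$ gives the same statement for $z$. By $(*_m)$, the module $\operatorname{gr}_n\mathcal M/\operatorname{gr}_nL$ is then finitely generated over $k[\epsilon^{\pm1}]=\operatorname{gr}_nE$.

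Lift a finite set of homogeneous generators to $\mathcal M$, and let $V$ be the $E$-span of the lifts. By successive approximation, $L+V$ is dense in $\mathcal M$ for $v_n$. So the $v_n$-continuous linear forms on $\mathcal M$ that vanish on $L$ form a space of dimension at most $\dim_EV$. By Hahn–Banach, $\Pi^{\rm an}$ embeds in the dual of $\mathcal M$. As $v_n$ and $L$ are $D^\times$-invariant, every translate of $w$ lies in this finite-dimensional space. ∎

*Proof of Theorem B(a).* Since $N$ is generated in degree zero, $N_{\ge1}=yN+zN$. By hypothesis, $z$ kills $yN$, $y$ kills $zN$, and no nonzero element is killed by both. Hence $yN\cap zN=0$ and $y$ is injective on $yN$. As $\varpi_D$ exchanges $yN$ and $zN$, we have $\dim_k(yN)_j=2$ for large $j$. So $yN$ is free of rank two over $k[y]$, and $(*_1)$ holds.

Let $W\subsetneq\Pi^{\rm an}$ be a closed subrepresentation. Its annihilator $L$ is nonzero by Hahn–Banach. Since $\mathcal M$ is Hausdorff, $\operatorname{gr}_nL\neq0$ for all large $n$. A nonzero submodule of $N[\epsilon^{\pm1}]$ is not killed by both $y$ and $z$, so Proposition 4 applies. ∎

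## 6. Proof of Theorem A

Let $\rho$ be generic. Let $\Theta_\rho\subset\Pi(\rho)$ be a stable open bounded lattice, and put $\bar\pi=\Theta_\rho/\varpi\Theta_\rho$. Write $\mathcal S^i$ for Scholze's functors on smooth representations. We use the following known results, in the normalization of [X].

1. In type (I), $\bar\pi$ is the supersingular representation $\pi(\bar\rho)$. In type (II), its Jordan–Hölder factors are the two principal series $\pi_1,\pi_2$ attached to $\bar\rho^{\rm ss}$ [CD, Proposition III.55 and Remark III.56].

2. The functors $\mathcal S^0$ and $\mathcal S^2$ vanish on these factors. Consequently $\Xi=\varprojlim_i\mathcal S^1(\Theta_\rho/\varpi^i)$ is an open bounded lattice in $\check{\mathcal S}^1(\Pi(\rho))$, with $\Xi/\varpi\Xi=\mathcal S^1(\bar\pi)$ [HW2, Theorem 4.11 and Proposition 4.14].

3. There is a smooth representation $\mathrm{JL}(\bar\rho)$ of $D^\times$ such that $\mathcal S^1(\pi(\bar\rho))\cong\bar\rho(-1)\otimes\mathrm{JL}(\bar\rho)$ in type (I), and $\mathcal S^1(\pi_i)\cong\chi_i(-1)\otimes\mathrm{JL}(\bar\rho)$ for $i=1,2$ in type (II) ([HW2, Theorem 4.20] and [HW1, proof of Theorem 8.12]).

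4. The module $\operatorname{gr}_{\mathfrak m}(\mathrm{JL}(\bar\rho)^\vee)$ is killed by $J$. Over $S/J=k[y,z]/(yz)$ it is Cohen–Macaulay of dimension one and multiplicity four [HW2, Theorem 4.19].

5. We have $\check{\mathcal S}^1(\Pi(\rho))\cong\rho(-1)\otimes\mathrm{JL}(\rho)$, and $\mathrm{JL}(\rho)$ is admissible and unitary with a central character. The space $\mathrm{JL}(\rho)^{1\text{-alg}}$ is finite-dimensional and contains every finite-dimensional subrepresentation [LW, Corollary 4.20, Lemma 4.22 and Theorem 4.23].

We first cut out a lattice in $\mathrm{JL}(\rho)$, by the same eigenspace argument as in [X, §4.2]. By genericity there is an element $g$ of inertia for which $\bar\rho(-1)(g)$ has two distinct eigenvalues in $k$. By Hensel's lemma, $\rho(-1)(g)$ has eigenvalues $\lambda_1,\lambda_2\in\mathcal O$ with $\lambda_1-\lambda_2\in\mathcal O^\times$. By fact 5, $(g-\lambda_1)(g-\lambda_2)$ kills $\Xi$. Hence
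$$\Xi=\Xi^{g=\lambda_1}\oplus\Xi^{g=\lambda_2}.$$
The summand $\Theta=\Xi^{g=\lambda_1}$ is a $D^\times$-stable open bounded lattice in $\rho(-1)^{g=\lambda_1}\otimes\mathrm{JL}(\rho)\cong\mathrm{JL}(\rho)$. Its reduction is the $\bar\lambda_1$-eigenspace of $g$ on $\mathcal S^1(\bar\pi)$.

By facts 1–3, this eigenspace is $\mathrm{JL}(\bar\rho)$. This is immediate in type (I). In type (II), $\mathcal S^1(\bar\pi)$ is an extension of the two representations $\chi_i(-1)\otimes\mathrm{JL}(\bar\rho)$, and $g$ acts by $\bar\lambda_1$ on one and by $\bar\lambda_2$ on the other.

By fact 4, the pair $(\mathrm{JL}(\rho),\Theta)$ satisfies the hypotheses of Theorem B(a). By fact 5, every proper closed subrepresentation of $\mathrm{JL}(\rho)^{\rm an}$ is therefore contained in $\mathrm{JL}(\rho)^{1\text{-alg}}$. So
$$\mathcal T^{\rm an}=\mathrm{JL}(\rho)^{\rm an}/\mathrm{JL}(\rho)^{1\text{-alg}}$$
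has no nonzero proper closed subrepresentation. It is nonzero because it is dense in $\mathcal T$, which is infinite-dimensional by facts 4 and 5. ∎

## 7. Complement: the general criterion

*Proof of Theorem B(b).* The elements $y^p$ and $z^p$ are central in $S$, and $y^pz^p\in J$. Since $N$ is noetherian and killed by a power of $J$, we can choose a multiple $m$ of $p$ such that $y^mz^mN=0$ and $\ker y^m=\ker y^{2m}$ on $N$. Then $y$ is injective on $y^mN$, and $y^mN\cap z^mN=0$.

Let $T\subset N$ be the submodule killed by both $y^m$ and $z^m$. The finitely generated $S$-modules $T$ and $N/(y^mN+z^mN)$ are killed by $y^m$, $z^m$ and a power of $[y,z]$. By the Poincaré–Birkhoff–Witt theorem they are finite-dimensional. As in case (a), symmetry gives $\dim_k(y^mN)_j=2$ for large $j$, so $(*_m)$ holds. Choose $d$ with $T\subset N_{\le d}$.

Let $L\ne0$ be the annihilator of a proper closed subrepresentation. By Proposition 4, it suffices to rule out that $\operatorname{gr}_nL\subset T[\epsilon^{\pm1}]$ for all large multiples $n$ of $p+1$. Suppose that this inclusion holds for all such $n$.

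Choose elements $x_\beta\in M$, each obtained by applying a word of length $d_\beta$ in $Y,Z$ to an element of $M$, whose classes in $N_{d_\beta}$ form a basis of $N$. By Lemma 2, their symbols form a $k[\epsilon^{\pm1}]$-basis of $\operatorname{gr}_n\mathcal M$ for all large $n$. Hence every $x\in\mathcal M$ has a unique expansion $x=\sum c_\beta x_\beta$, and
$$v_n(x)=\min_\beta\bigl(n\operatorname{val}(c_\beta)+d_\beta\bigr)\qquad(n\gg0).$$

Let $0\ne x\in L$. By our assumption, for infinitely many $n$ the minimum is attained among the finitely many $\beta$ with $d_\beta\le d$. Thus $x\mapsto(c_\beta)_{d_\beta\le d}$ is injective on $L$, and $L$ is finite-dimensional. Dividing by $n$ and letting $n\to\infty$ also gives
$$\operatorname{val}(c_\gamma)\ge\min_{d_\beta\le d}\operatorname{val}(c_\beta)\qquad\text{for every }\gamma .$$
The coefficients of $x$ are therefore bounded, so $x\in M[1/p]=\Pi'$. Hence $L$ is a nonzero finite-dimensional subrepresentation of $\Pi'$. Its dual is a quotient of $\Pi$, contrary to (b). ∎

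Xiao's criterion [X, Corollary 4.3] assumes that $\Pi$ has multiplicity four, that $\Pi'$ is pure, that $\Pi^{\rm an}$ has an infinitesimal character, and that $\Pi^{1\text{-alg}}=0$. By Sorgdrager's computation [So, §§6.6–6.7], the infinitesimal character implies that a power of $J$ kills $N$. Purity excludes finite-dimensional quotients of $\Pi$, and the last hypothesis excludes finite-dimensional subrepresentations. So Theorem B(b) gives the conclusion of that criterion: $\Pi^{\rm an}$ is topologically irreducible.
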